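\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[Transitive or periodic points]{Mixing systems whose points are transitive or periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a continuous self-map of a compact metric space $X$ without isolated points.
One calls $(X,T)$ a ToP system if each point is periodic or has a dense forward orbit,
and both kinds of points occur. Downarowicz and Ye asked whether a ToP system can be
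totally transitive, weakly mixing or strongly mixing. We answer all three parts
affirmatively: for every $h\in[0,\infty]$ there is a strongly mixing ToP homeomorphism
of a one-dimensional continuum with topological entropy $h$. The dimension cannot be
lowered. We also construct a weakly mixing ToP system which is uniformly rigid.

We describe the transitive points of these systems through their
entering time sets. As an application, we obtain strongly mixing systems of arbitrary
entropy in which every point is weakly product recurrent.
\end{abstract}
\maketitle

\section{Introduction}
We study continuous self-maps $T$ of non-empty compact metric spaces $X$, and refer to
$(X,T)$ as a {\em system}. A {\em subsystem} is a non-empty closed set $Y\subset X$ with
$TY\subset Y$. We write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$.

For $x\in X$ and $U,V\subset X$, the {\em entering time set} and the
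{\em hitting time set} are
\[N(x,U)=\{n\in\Z_+: T^nx\in U\},\qquad
N(U,V)=\{n\in\Z_+: T^nU\cap V\neq\emptyset\}.\]
The system is {\em transitive} if $N(U,V)$ is infinite whenever $U,V$ are non-empty and
open, and {\em strongly mixing} if all these sets are cofinite. It is
{\em weakly mixing} if $T\times T$ is transitive, and {\em totally transitive} if $T^k$
is transitive for all $k\in\N$. Strong mixing implies weak mixing, which implies total
transitivity.

A point $x$ is {\em transitive} if $N(x,U)$ is infinite for each non-empty open $U$.
When $X$ has no isolated points, this just says that the forward orbit of $x$ is dense.
The transitive points of a transitive system form a residual set. If all points are
transitive, the system is {\em minimal}; points of minimal subsystems are called
{\em minimal points}. The set of periodic points is denoted by $\Per(T)$, and the
topological entropy by $h(T)$.

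\subsection{Furstenberg families}
A {\em family} is a collection $\F$ of infinite subsets of $\Z_+$ which is closed under
passing to supersets. A set is {\em thick} if it contains arbitrarily long intervals,
and {\em syndetic} if it meets every thick set. A set $F$ is {\em weakly thick} if
$\{n: kn\in F\}$ is thick for some $k\in\N$. The weakly thick sets form a family
$\F_{wt}$.

A system is {\em $\F$-transitive} if $N(U,V)\in\F$ for all non-empty open $U,V$.
Li \cite{L11} proposed to classify systems by single orbits instead. He calls $x$ an
{\em $\F$-transitive point} if $N(x,U)\in\F$ for all non-empty open $U$. One of his
results is that in a totally transitive system with dense periodic points, every
transitive point is $\F_{wt}$-transitive, and that conversely one such point forces total
transitivity.

\subsection{Transitive or periodic points}
In the familiar transitive systems with periodic points, such as the full shift, many
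orbits are neither finite nor dense. Downarowicz and Ye \cite{DY02} investigated the
opposite situation. They call $(X,T)$ a {\em ToP system} if $X$ has no isolated points,
every point is transitive or periodic, and both types are present.

For homeomorphisms there is a weaker version of this notion, in which only the two-sided
orbits of non-periodic points have to be dense. In their terminology the weaker version
concerns $\Z$-actions, and ours concerns $\N$-actions. The difference matters: for an
$\N$-action, no point outside a periodic orbit may converge to that orbit. The results of
Downarowicz and Ye, as summarized in \cite{DY}, are the following.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
ToP examples & $\Z$-actions & $\N$-actions\\ \hline
Positive entropy & Yes & Yes\\ \hline
Totally transitive & Yes & ?\\ \hline
Weakly mixing & Yes & ?\\ \hline
\end{tabular}
\end{center}

\noindent
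Their examples of $\N$-actions are not totally transitive, and they posed the following
problem, which to our knowledge has remained open.

\begin{ques}[\cite{DY}]
Is there a ToP $\N$-action which is totally transitive? Is there one which is weakly
mixing, or strongly mixing?
\end{ques}

A problem of a similar kind, where a condition on all orbits has to be reconciled with
mixing, was solved by Boro\'nski, Kupka and Oprocha \cite{BKO19}, who found a strongly
mixing completely scrambled homeomorphism. Their system has only one periodic point, so
it is not ToP (see Lemma \ref{lem:dense}).

\subsection{Mixing ToP systems}
We answer the question in its strongest form. From now on ToP always refers to forward
orbits.

\begin{thm}\label{thm:main}
For every $h\in[0,\infty]$ there is a homeomorphism $T$ of a one-dimensional continuum
$X$ with the following properties.
\begin{enumerate}
\item $(X,T)$ is strongly mixing and $h(T)=h$.
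\item $\Per(T)$ is dense and contains a fixed point. Every non-periodic point is
$\F_{wt}$-transitive for both $T$ and $T^{-1}$. In particular $(X,T)$ is a ToP system.
\item On each proper subsystem, some positive power of $T$ is the identity.
\end{enumerate}
\end{thm}

The table below lists what we obtain for ToP systems.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Property & Existence & Reference\\ \hline
Totally transitive, $X$ disconnected & No & Theorem \ref{thm:equiv}\\ \hline
Weakly mixing and uniformly rigid & Yes & Theorem \ref{thm:rigid}\\ \hline
Strongly mixing, any entropy & Yes & Theorem \ref{thm:main}\\ \hline
\end{tabular}
\end{center}

By Li's theorem, a ToP system is totally transitive exactly when
all its non-periodic points are $\F_{wt}$-transitive, so each of them must follow periodic
orbits for long stretches. In \cite[Lemma 5.6]{L11} one transitive point is produced by
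repeating, at each stage, the last block along long stretches. Our construction has a similar repetition,
for all new points at once. At stage $n$ we have a tree of periodic points with a marked
orbit. We add arcs of periodic points, all rooted on the marked orbit, and every added
point repeats the marked orbit for a while. The marked orbits become denser and denser.
A point of the limit space either belongs to one of the trees, or repeats infinitely many
marked orbits.

Some other ingredients have a history. Maps of inverse limits are obtained from
approximately commuting diagrams in \cite{M63}. Slow drift along a continuum is the
mechanism behind the examples of Katznelson and Weiss \cite{KW81}; see also \cite{GM89}.
Raising entropy by an almost one-to-one extension, using a function whose discontinuity
set has positive measure, is a classical device \cite{MP79,FW89}.

Section 2 collects general facts on ToP systems. Section 3 contains the examples of zero
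entropy, which already answer the question. All other values of the entropy are realized
in Section 4, and Section 5 deals with disjointness and product recurrence. A dimension
estimate is postponed to the appendix.

\section{Preliminary}
A system has {\em dense small periodic sets} if each non-empty open set contains a
non-empty closed set which is invariant under some positive power of $T$. This holds when
$\Per(T)$ is dense. A totally transitive system with dense small periodic sets is called
an {\em HY-system}. Such systems are weakly mixing \cite{HY05}.

\begin{thm}[{\cite[Theorem 4.4]{L11}}]\label{thm:Li}
For a system $(X,T)$ the following conditions are equivalent:
\begin{enumerate}
\item It is an HY-system.
\item It has transitive points, and all of them are $\F_{wt}$-transitive.
\item It has an $\F_{wt}$-transitive point.
\end{enumerate}
\end{thm}

The next two statements are elementary, and we claim no novelty for them. The first is a
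case of the known fact that non-transitive points are dense in every non-minimal system
(see \cite{KS97}).

\begin{lem}\label{lem:dense}
The periodic points of a ToP system are dense.
\end{lem}
\begin{proof}
Otherwise some closed set $V$ with non-empty interior consists of transitive points. By
compactness there is $N$ such that each point of $V$ enters the interior of $V$ at a time
in $[1,N]$. Then $\bigcup_{i=0}^{N-1}T^iV$ is a subsystem consisting of transitive points.
It must equal $X$, which contradicts the existence of a periodic point.
\end{proof}

\begin{thm}\label{thm:equiv}
For a ToP system $(X,T)$ the following conditions are equivalent:
\begin{enumerate}
\item It is totally transitive.
\item It is weakly mixing.
\item Every non-periodic point is $\F_{wt}$-transitive.
\end{enumerate}
If they hold, then $X$ is connected, and so $\dim X\ge1$.
\end{thm}
\begin{proof}
Under (1) the system is an HY-system by Lemma \ref{lem:dense}. This gives (2) and, by
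Theorem \ref{thm:Li}, also (3). The implication (2)$\Rightarrow$(1) holds for all systems,
and (3)$\Rightarrow$(1) is part of Theorem \ref{thm:Li}.

Assume (1), and suppose that $U$ is a clopen set with $\emptyset\ne U\neq X$. Let $p$ be a
point of period $k$, and put $W=\{x:\mathbf 1_U(x)=\mathbf 1_U(T^kx)\}$. This clopen set
contains the orbit of $p$, and $W\neq X$ because $T^k$ is transitive. A transitive orbit
visits $X\setminus W$, and later stays in $W$ for arbitrarily long stretches. Looking at the
last visit to $X\setminus W$ before such a stretch, we see that
$(X\setminus W)\cap\bigcap_{i=1}^nT^{-i}W\neq\emptyset$ for all $n$. By compactness some
$v\in X\setminus W$ never returns to $X\setminus W$. This point is neither periodic nor
transitive, a contradiction.
\end{proof}

Entering time sets behave well under the following kind of extension.

\begin{lem}\label{lem:lift}
Let $\pi:(Z,S)\to(X,T)$ be a factor map onto a ToP system. Assume that $\pi^{-1}(p)$ is a
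singleton for each $p\in\Per(T)$, and that $\pi^{-1}(\Per(T))$ is dense in $Z$. Then, for
every family $\F$:
\begin{enumerate}
\item each point lying over an $\F$-transitive point is $\F$-transitive;
\item if $(X,T)$ is $\F$-transitive, so is $(Z,S)$;
\item $(Z,S)$ is a ToP system, and $\Per(S)=\pi^{-1}(\Per(T))$.
\end{enumerate}
\end{lem}
\begin{proof}
A non-empty open set $W\subset Z$ contains a whole fibre. Hence the open set
$W^\flat=X\setminus\pi(Z\setminus W)$ is non-empty, and $\pi^{-1}(W^\flat)\subset W$. Now
(1) and (2) follow from
\[N(z,W)\supset N(\pi z,W^\flat),\qquad N(W_1,W_2)\supset N(W_1^\flat,W_2^\flat).\]
Since $W^\flat$ is infinite, so is $W$, and $Z$ has no isolated points. A singleton fibre
over a periodic point consists of a periodic point. All other points are transitive by
(1), applied to the family of infinite sets.
\end{proof}

\section{Mixing ToP systems with zero entropy}
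The aim of this section is the following theorem.

\begin{thm}\label{thm:zero}
There is a homeomorphism $T$ of a one-dimensional continuum $X$ which satisfies the
conclusions of Theorem \ref{thm:main} with $h=0$. Moreover, there is a $T$-invariant Borel
probability measure $\mu$ with $\mu(\Per(T))=0$.
\end{thm}

\subsection{Attaching loops to a tree}
A {\em tree} is a finite simplicial tree whose edges have positive lengths, equipped with
the path metric $d$. Isometries are understood to be onto. For points $a,b$ of a tree and
$t\in[0,1]$, let $[a,b]_t$ be the point of the arc from $a$ to $b$ at distance $t\,d(a,b)$
from $a$. An isometry $R$ satisfies $R[a,b]_t=[Ra,Rb]_t$. The metric of a tree is convex
\cite[Proposition II.2.2]{BH99}; in particular
\begin{equation}\label{eq:convex}
d([a,b]_t,[a,b']_t)\le t\,d(b,b').
\end{equation}

In this subsection $C$ is a tree with $\diam C\le D$, the map $R$ is an isometry of $C$, the
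point $z\in C$ has least period $q$, and $\delta>0$. A {\em $\delta$-chain} is a sequence
$(y_i)$ in $C$ with $d(Ry_i,y_{i+1})\le\delta$ for all relevant $i$.

\begin{lem}\label{lem:drift}
For all $a,b\in C$ and every integer $m\ge D/\delta$ there is a $\delta$-chain
$y_0,\dots,y_m$ with $y_0=a$ and $y_m=b$.
\end{lem}
\begin{proof}
Take $y_i=R^i[a,R^{-m}b]_{i/m}$. Then $d(Ry_i,y_{i+1})=d(a,R^{-m}b)/m\le\delta$.
\end{proof}

Let $P$ be a positive multiple of $q$. A {\em $\delta$-loop of length $P$} is a
$\delta$-chain $\ell=(y_i)_{i\in\Z}$ such that $y_{i+P}=y_i$ for all $i$, and
\begin{equation}\label{eq:repeat}
y_i=R^iz\quad\text{for }0\le i<q.
\end{equation}
Given finitely many $\delta$-loops, we enlarge $C$ as follows. For each of the loops
$\ell=(y_i)$, of length $P$ say, and each $i\in\Z/P\Z$, take a new arc of length $D$. Denote
its points by $(\ell,i,t)$, $t\in[0,1]$, where $t$ is proportional to arc length, and glue
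$(\ell,i,0)$ to $R^iz$. This gives a tree $C'\supset C$ with $\diam C'\le 3D$. Define
$R':C'\to C'$ and $\pi:C'\to C$ by $R'|_C=R$, $\pi|_C=\mathrm{id}$ and
\[R'(\ell,i,t)=(\ell,i+1,t),\qquad \pi(\ell,i,t)=[R^iz,y_i]_t.\]
Since $q$ divides $P$, these maps are well defined, and $R'$ is an isometry. We say that
$(C',R',\pi)$ is obtained by {\em attaching} the loops.

\begin{lem}\label{lem:attach}
The map $\pi$ is a $1$-Lipschitz retraction with $\pi(\ell,i,1)=y_i$. Moreover:
\begin{enumerate}
\item $d(\pi R'^{\,j}a,R^j\pi a)\le|j|\delta$ for all $a\in C'$ and $j\in\Z$.
\item If $\ell$ has length $P$ and $t>0$, then $(\ell,i,t)$ has least period $P$, and the
image of its orbit under $\pi$ contains the orbit of $z$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\pi$ is continuous, and it is $1$-Lipschitz on each new arc because
$d(R^iz,y_i)\le D$. Hence it is $1$-Lipschitz for the path metric.

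(1). Let $j=1$. There is nothing to prove for $a\in C$. For $a=(\ell,i,t)$,
\eqref{eq:convex} gives
\[d(\pi R'a,R\pi a)=d([R^{i+1}z,y_{i+1}]_t,[R^{i+1}z,Ry_i]_t)\le\delta.\]
As $R$ is an isometry, the case $j\ge1$ follows by induction. For $j<0$, apply the case
$|j|$ to the point $R'^{\,j}a$.

(2). The period is clear. By \eqref{eq:repeat} we have $\pi(\ell,i',t)=R^{i'}z$ for
$0\le i'<q$, whatever the value of $t$.
\end{proof}

To keep the orbits dense we shall have to drift so slowly that crossing a tree takes much
longer than any period present in it. On the other hand, a loop of length $P$ cannot
connect two disjoint sets at a time divisible by $P$. To get strong mixing we therefore
use loops of different lengths, chosen by the next lemma.

\begin{lem}\label{lem:periods}
Let $K,L,M\in\N$ satisfy $L\ge(K+2)^2M$. For every integer $m\in[M,KL]$ there is a positive
multiple $P\le L$ of $M$ such that the remainder $r$ of $m$ modulo $P$ satisfies
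$M\le r\le P-3M$.
\end{lem}
\begin{proof}
If $m\le((K+2)^2-3)M$, take $P=(K+2)^2M$; then $r=m$. Otherwise $m-M>K(K+4)M$, and we take
$P=M\lfloor (m-M)/(KM)\rfloor$. Then $(K+4)M\le P\le m/K\le L$, and
\[M\le m-KP<(K+1)M\le P-3M.\]
So $r=m-KP$ is as required.
\end{proof}

\subsection{The construction}
We define by induction trees $(C_n,d_n)$, isometries $T_n$ of $C_n$, points $z_n\in C_n$ of
least period $q_n$, and finite sets $E_n\subset C_n$, such that
\begin{equation}\label{eq:ind}
\diam C_n\le3^n,\qquad E_n\text{ is $2^{-n}$-dense in }C_n,\qquad |E_n|\le q_n^3.
\end{equation}
Here {\em $\varepsilon$-dense} means that every point is at distance at most $\varepsilon$
from the set. Put
\[\delta_n=\frac1{2^nq_n},\qquad M_n=\frac{3^n}{\delta_n}=6^nq_n.\]
By Lemma \ref{lem:drift}, any two points of $C_n$ are joined by a $\delta_n$-chain with any
prescribed number $m\ge M_n$ of steps.

Start with $C_0=[0,1]$, $T_0=\mathrm{id}$, $z_0=0$, $q_0=1$ and $E_0=\{0\}$. Suppose that
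stage $n$ is complete. The loops below are $\delta_n$-loops for
$(C,R,z,D)=(C_n,T_n,z_n,3^n)$. We specify some of their terms, fill in the others by Lemma
\ref{lem:drift}, and extend periodically.

\smallskip
{\bf Step 1:} The next period. Fix a finite $2^{-n-1}$-dense set $E'\subset C_n$, and let
$c_n=|E'|+24\cdot36^n|E_n|^2$. Choose a multiple $q_{n+1}$ of $q_n$ with
\begin{equation}\label{eq:q}
q_{n+1}\ge\max\bigl\{(6^{n+1}+2)^2M_n,\ 2^{n+1}(|E_n|+1)M_n,\ c_n\bigr\}.
\end{equation}
This determines $\delta_{n+1}$ and $M_{n+1}=6^{n+1}q_{n+1}$.

\smallskip
{\bf Step 2:} The marked loop. Write $E_n=\{e_1,\dots,e_s\}$ and put
$b_n=q_{n+1}-(s+1)M_n$. By \eqref{eq:q}, $b_n\ge(1-2^{-n-1})q_{n+1}\ge q_n$. Let $\ell_*$ be
a loop of length $q_{n+1}$ with
\[y_i=T_n^iz_n\ \ (0\le i\le b_n),\qquad y_{b_n+jM_n}=e_j\ \ (1\le j\le s),\qquad
y_{q_{n+1}}=z_n.\]

\smallskip
{\bf Step 3:} The connecting loops. Let $u,v\in E_n$, and let $m\in[M_n,M_{n+1}]$ be an
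integer. Lemma \ref{lem:periods}, with $K=6^{n+1}$, $L=q_{n+1}$ and $M=M_n$, provides a
multiple $P\le q_{n+1}$ of $q_n$ such that the remainder $r$ of $m$ modulo $P$ lies in
$[M_n,P-3M_n]$. Let $\ell_{u,v,m}$ be a loop of length $P$ with
\[y_i=T_n^iz_n\ \ (0\le i\le M_n),\qquad y_{2M_n}=u,\qquad y_{2M_n+r}=v,\qquad y_P=z_n.\]
Each of the three gaps has at least $M_n$ steps, so such a loop exists.

\smallskip
{\bf Step 4:} The next tree. Let $(C_{n+1},T_{n+1},\pi_n)$ be obtained by attaching $\ell_*$
and all the loops $\ell_{u,v,m}$. Put $z_{n+1}=(\ell_*,0,1)$. Its least period is $q_{n+1}$,
and $\diam C_{n+1}\le3^{n+1}$. There are at most $2|E_n|^2M_{n+1}$ loops, each contributing
at most $q_{n+1}$ arcs. Each new arc has a $2^{-n-1}$-dense subset with $2\cdot6^n$ points.
Together with $E'$, these subsets form a $2^{-n-1}$-dense set $E_{n+1}$ with
$|E_{n+1}|\le c_nq_{n+1}^2\le q_{n+1}^3$. Thus \eqref{eq:ind} holds for $n+1$.

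\smallskip
Every point of $C_n$ is periodic of period at most $q_n$, so $T_n$ has finite order. By
Step 2,
\begin{equation}\label{eq:marked}
E_n\subset\pi_n\{T_{n+1}^iz_{n+1}:i\in\Z\}.
\end{equation}

Now let
\[X=\Bigl\{x=(x_n)\in\prod_{n\ge0}C_n:\ \pi_nx_{n+1}=x_n\text{ for all }n\Bigr\},\]
with the metric $d(x,x')=\sum_{k\ge0}2^{-k}\min\{1,d_k(x_k,x'_k)\}$. As the maps $\pi_k$ are
$1$-Lipschitz,
\begin{equation}\label{eq:metric}
d(x,x')\le2d_n(x_n,x_n')+2^{-n}\quad\text{for all }n.
\end{equation}
We identify $a\in C_n$ with the unique $x\in X$ such that $x_k=a$ for all $k\ge n$. This
embeds $C_n$ in $X$, compatibly with the inclusions $C_n\subset C_{n+1}$. The union
$C_\infty=\bigcup_nC_n$ is dense, since $x_n\to x$ for every $x\in X$. Because $\pi_n$ is the
identity on $C_n$,
\begin{equation}\label{eq:member}
x\in C_N\iff x_{n+1}\in C_n\text{ for all }n\ge N.
\end{equation}
The space $X$ is an inverse limit of trees and contains the arc $C_0$. Hence it is a
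one-dimensional continuum, and in particular it has no isolated points.

\begin{lem}\label{lem:limit}
There is a homeomorphism $T$ of $X$ such that $T|_{C_n}=T_n$ for all $n$, and
\begin{equation}\label{eq:shadow}
d_n\bigl((T^jx)_n,T_n^jx_n\bigr)\le2|j|\delta_n\qquad(x\in X,\ j\in\Z,\ n\ge0).
\end{equation}
\end{lem}
\begin{proof}
Fix $j\in\Z$, and consider the continuous maps $\Phi_{j,n}:X\to X$ given by
$\Phi_{j,n}(x)=T_n^jx_n\in C_n$. For $k\le n$, Lemma \ref{lem:attach} shows that the $k$-th
coordinates of $\Phi_{j,n+1}(x)$ and $\Phi_{j,n}(x)$ are at distance at most
\[d_n(\pi_nT_{n+1}^jx_{n+1},T_n^j\pi_nx_{n+1})\le|j|\delta_n.\]
We have $\sum_{n\ge k}\delta_n\le2\delta_k$. Therefore $\Phi_{j,n}$ converges uniformly to a
continuous map $\Phi_j:X\to X$, and $d_k((\Phi_jx)_k,T_k^jx_k)\le2|j|\delta_k$ for all $k$.

For $x\in C_k$ and $n\ge k$ we have $\Phi_{j,n}(x)=T_k^jx$, so $\Phi_j=T_k^j$ on $C_k$. It
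follows that $\Phi_0=\mathrm{id}$ and $\Phi_i\Phi_j=\Phi_{i+j}$ on the dense set $C_\infty$,
and hence on $X$. Take $T=\Phi_1$.
\end{proof}

\subsection{Entering and hitting times}
The following estimate applies to all points of $X$ simultaneously.

\begin{lem}\label{lem:visit}
Let $n\ge1$, and let $x\in X$ satisfy $x_{n+1}\notin C_n$. Then each of the sets
$\{T^jx:1\le j\le q_{n+1}\}$ and $\{T^{-j}x:1\le j\le q_{n+1}\}$ is $2^{3-n}$-dense in $X$.
\end{lem}
\begin{proof}
Given $w\in X$, choose $e\in E_{n-1}$ with $d_{n-1}(e,w_{n-1})\le2^{1-n}$. By
\eqref{eq:marked}, $e=\pi_{n-1}T_n^iz_n$ for some $i$. The point $x_{n+1}$ lies on a new arc,
and its period is at most $q_{n+1}$. So by Lemma \ref{lem:attach}(2) there is $j$ with
$1\le|j|\le q_{n+1}$, of either prescribed sign, such that
$\pi_nT_{n+1}^jx_{n+1}=T_n^iz_n$. By \eqref{eq:shadow}, the points $(T^jx)_{n+1}$ and
$T_{n+1}^jx_{n+1}$ are at distance at most $2q_{n+1}\delta_{n+1}=2^{-n}$. Applying
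$\pi_{n-1}\pi_n$, we get
\[d_{n-1}\bigl((T^jx)_{n-1},w_{n-1}\bigr)\le2^{-n}+2^{1-n}.\]
Now \eqref{eq:metric} gives $d(T^jx,w)\le6\cdot2^{-n}+2^{1-n}=2^{3-n}$.
\end{proof}

\begin{lem}\label{lem:mix}
If $U,V\subset X$ are non-empty and open, then for all large $n$ the set $N(U,V)$ contains
every integer in $[M_n,M_{n+1}]$.
\end{lem}
\begin{proof}
Pick $w\in U$ and $w'\in V$. Let $n$ be so large that the closed balls of radius
$3\cdot2^{-n}$ around $w$ and $w'$ lie in $U$ and $V$. Choose $u,v\in E_n$ within $2^{-n}$ of
$w_n$ and $w_n'$, respectively. For an integer $m\in[M_n,M_{n+1}]$, consider
$a=(\ell_{u,v,m},2M_n,1)\in C_{n+1}$. Since $T=T_{n+1}$ on $C_{n+1}$, we have
\[a_n=y_{2M_n}=u,\qquad (T^ma)_n=y_{2M_n+m}=y_{2M_n+r}=v.\]
By \eqref{eq:metric}, $a\in U$ and $T^ma\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
As $M_n\to\infty$, Lemma \ref{lem:mix} shows that $T$, and hence $T^{-1}$, is strongly
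mixing. In particular there are transitive points.

The points of $C_\infty$ are periodic, and those of $C_0$ are fixed. If $x\notin C_\infty$,
then by \eqref{eq:member} Lemma \ref{lem:visit} applies for infinitely many $n$, so $x$ is
transitive for $T$ and for $T^{-1}$. Thus $\Per(T)=C_\infty$, and both $(X,T)$ and
$(X,T^{-1})$ are ToP systems. By Theorem \ref{thm:equiv}, the non-periodic points are
$\F_{wt}$-transitive for both maps.

Let $Y$ be a proper subsystem, and choose $N\ge1$ such that $Y$ is not $2^{3-N}$-dense. By
Lemma \ref{lem:visit}, every $x\in Y$ satisfies $x_{n+1}\in C_n$ for all $n\ge N$. Hence
$Y\subset C_N$, and on $C_N$ the map $T$ has finite order. It remains to prove two claims.

\smallskip
{\bf Claim 1}: $h(T)=0$.

{\bf Proof of Claim 1}: Fix $n$, and cover $X$ by the sets
\[X_e=\{x:d_n(x_n,e)\le2^{-n}\},\qquad e\in E_n.\]
Let $x,x'\in X_e$ and $0\le j<q_n$. Since $T_n$ is an isometry, \eqref{eq:shadow} gives
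\[d_n\bigl((T^jx)_n,(T^jx')_n\bigr)\le2^{1-n}+4q_n\delta_n=6\cdot2^{-n},\]
so $d(T^jx,T^jx')\le13\cdot2^{-n}$. For $k\in\N$, the $|E_n|^k$ sets of the form
$\bigcap_{i=0}^{k-1}T^{-iq_n}X_{e(i)}$ cover $X$, and two points of the same set stay within
$13\cdot2^{-n}$ of each other at all times in $[0,kq_n)$. Thus, for any
$\varepsilon>13\cdot2^{-n}$, the exponential growth rate of $\varepsilon$-separated sets of
orbits is at most
\[\frac{\log|E_n|}{q_n}\le\frac{3\log q_n}{q_n}.\]
Fixing $\varepsilon$ and letting $n\to\infty$ proves the claim.

\smallskip
{\bf Claim 2}: Some invariant probability measure $\mu$ satisfies $\mu(C_\infty)=0$.

{\bf Proof of Claim 2}: Let $\mu_N$ be the uniform measure on the orbit of $z_N$, and let
$\mu$ be a weak$^*$ limit point of $(\mu_N)$. For $k\ge1$, let $G_k$ be the closed set of all
$x\in X$ such that $x_k$ belongs to the orbit of $z_k$. Since that orbit misses $C_{k-1}$,
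so does $G_k$.

By Step 2, $\pi_nT_{n+1}^iz_{n+1}=T_n^iz_n$ whenever the remainder of $i$ modulo $q_{n+1}$ is
at most $b_n$. Let $k\le n<N$. As $q_{n+1}$ divides $q_N$, this condition fails for a
proportion at most $2^{-n-1}$ of the integers $i\in[0,q_N)$. If it holds for all
$n\in[k,N)$, then $(T^iz_N)_k=T_k^iz_k$. Hence $\mu_N(G_k)\ge1-2^{-k}$ for all $N>k$. Since
$G_k$ is closed, $\mu(G_k)\ge1-2^{-k}$, and so $\mu(C_{k-1})\le2^{-k}$. The sets $C_k$
increase, so $\mu(C_\infty)=0$.
\end{proof}

\subsection{Uniformly rigid ToP systems}
A system is {\em uniformly rigid} if $T^{n_i}\to\mathrm{id}$ uniformly for some sequence
$n_i\to\infty$. If all loops of a given stage have the same length, the construction yields
such a system. So weak and strong mixing are different properties of ToP systems.

\begin{thm}\label{thm:rigid}
There is a ToP homeomorphism of a one-dimensional continuum which is weakly mixing and
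uniformly rigid, and is not strongly mixing.
\end{thm}
\begin{proof}
In Step 3 use only the integers $m\in J_n=[M_n,q_{n+1}-3M_n]$, and take $P=q_{n+1}$ and
$r=m$. Lemmas \ref{lem:limit} and \ref{lem:visit} are unaffected. The proof of Lemma
\ref{lem:mix} shows that $N(U,V)$ contains the integers of $J_n$ for all large $n$. So all
hitting time sets of non-empty open sets are thick, which implies weak mixing \cite{F67}.
As before, the system is ToP.

Now $T_n^{q_n}$ is the identity of $C_n$. By \eqref{eq:shadow} and \eqref{eq:metric},
$d(T^{q_n}x,x)\le5\cdot2^{-n}$ for all $x\in X$, so $T$ is uniformly rigid. If $U$ and $V$ are
at positive distance, then $q_n\notin N(U,V)$ for all large $n$.
\end{proof}

\section{Mixing ToP systems with positive entropy}
In this section $(X,T)$ and $\mu$ are those of Theorem \ref{thm:zero}. We raise the entropy
by an extension which leaves the periodic points alone, so that Lemma \ref{lem:lift}
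applies. For a closed set $F\subset X$ put
\[\alpha(F)=\max\{\nu(F):\nu\text{ is a $T$-invariant probability measure}\}.\]
The maximum exists because $\nu\mapsto\nu(F)$ is upper semicontinuous.

\begin{lem}\label{lem:F}
There is $\alpha_0>0$ such that every number in $(0,\alpha_0]$ equals $\alpha(F)$ for some
compact zero-dimensional set $F\subset X\setminus\Per(T)$.
\end{lem}
\begin{proof}
Take a countable base of $X$ consisting of balls with $\mu$-null boundaries. Removing these
boundaries and $\Per(T)$ from $X$ leaves a zero-dimensional Borel set of full measure. It
contains a compact set $F^*$ with $\mu(F^*)>0$. Put $\alpha_0=\alpha(F^*)$. Choose a
topological embedding $g:F^*\to[0,1]$, and let $F_s=g^{-1}([0,s])$ for $s\in[0,1]$. Each set
$g^{-1}(s)$ consists of at most one point, which is not periodic. Hence it is null for every
invariant probability measure.

The function $a(s)=\alpha(F_s)$ is non-decreasing, with $a(0)=0$ and $a(1)=\alpha_0$. It
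suffices to check that it is continuous. If $\nu(F_s)=a(s)$ and $s'\uparrow s$, then
$a(s')\ge\nu(F_{s'})\to\nu(F_s)$, which gives continuity from the left. Next let
$s_n\downarrow s$ and $\nu_n(F_{s_n})=a(s_n)$. We may assume that $\nu_n\to\nu$. For each $m$,
\[\nu(F_{s_m})\ge\limsup_n\nu_n(F_{s_m})\ge\lim_na(s_n).\]
Letting $m\to\infty$ gives $a(s)\ge\nu(F_s)\ge\lim_na(s_n)$.
\end{proof}

\subsection{The extension}
Fix a compact zero-dimensional set $F\subset X\setminus\Per(T)$ with $\alpha(F)>0$. Fix also a
compact set $A\subset[0,1]$ which is finite or countable and contains $0$. For $x\in X$ let
\[I(x)=\{i\in\Z:T^ix\in F\},\]
and let $X_0=\{x:I(x)=\emptyset\}$. The set $X_0$ is invariant and contains $\Per(T)$. It is
residual, because $F$ is nowhere dense. As the transitive points are residual too,
$X_0\setminus\Per(T)$ is dense. For a non-empty finite set $I\subset\Z$ put
\[\Cone(A^I)=\{tw:t\in[0,1],\ w\in A^I\}\subset[0,1]^I.\]
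This set is compact, and it is a union of at most countably many segments.

\begin{lem}\label{lem:f}
There is a function $f:X\to[0,1]$, continuous at every point of $X\setminus F$, such that the
following holds for every $x\in X$ and every non-empty finite set $I\subset I(x)$.
\begin{enumerate}
\item For each $w\in A^I$ there are points $y\in X_0$ arbitrarily close to $x$ with
$(f(T^iy))_{i\in I}=w$.
\item For all $y$ sufficiently close to $x$, the vector $(f(T^iy))_{i\in I}$ belongs to
$\Cone(A^I)$.
\end{enumerate}
\end{lem}
\begin{proof}
For each non-empty finite $I\subset\Z$, choose an at most countable dense subset of the
(possibly empty) set $F_I=\bigcap_{i\in I}T^{-i}F$. There are countably many triples
$(I,w,\xi)$ with $w\in A^I$ and $\xi$ in the chosen subset of $F_I$. List them as
$(I_j,w_j,\xi_j)$, $j\in\N$, so that each occurs infinitely often. Choose $N_j$ with
$I_j\subset[-N_j,N_j]$.

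We choose by induction points $\eta_j\in X_0\setminus\Per(T)$ and closed neighborhoods $U_j$
of $\eta_j$. Writing
\[Q_j=\bigcup_{i\in I_j}T^iU_j,\qquad H_j=\bigcup_{|i|\le N_j+j}T^iU_j,\]
we require that
\begin{itemize}
\item[(a)] $d(\eta_j,\xi_j)<1/j$;
\item[(b)] the sets $T^iU_j$, $|i|\le N_j+j$, are pairwise disjoint and miss $F$;
\item[(c)] $Q_j$ lies in the open $1/j$-neighborhood of $F$, and misses $H_l$ for all $l<j$.
\end{itemize}
To see that this is possible, let $O$ be the open $1/j$-neighborhood of $F$ with the compact
sets $H_l$, $l<j$, removed. By (b) for the earlier indices, $O$ is an open set containing
$F$. As $T^i\xi_j\in F$ for $i\in I_j$, we can pick $\eta_j\in X_0\setminus\Per(T)$ satisfying
(a), with $T^i\eta_j\in O$ for $i\in I_j$. The orbit of $\eta_j$ is infinite and misses $F$,
so any small enough $U_j$ satisfies (b) and (c).

Let $\beta_j:X\to[0,1]$ be continuous, vanish outside $U_j$, and satisfy $\beta_j(\eta_j)=1$.
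Put
\[f=\sum_{j\ge1}\sum_{i\in I_j}w_j(i)\,\beta_j\circ T^{-i}.\]
The terms have pairwise disjoint supports. By (c), the sum is locally finite on
$X\setminus F$, so $f$ is continuous at the points of this open set.

(1). Since $x\in F_I$, there is a sequence of indices $j\to\infty$ with $(I_j,w_j)=(I,w)$ and
$\xi_j\to x$. Along it $\eta_j\to x$, and $f(T^i\eta_j)=w(i)$ for $i\in I$.

(2). Let $I\subset[-N,N]$. The sets $Q_l$ are compact and miss $F$. So if $y$ is close enough
to $x$, none of the points $T^iy$, $i\in I$, belongs to a set $Q_l$ with $l<2N$. If they
belong to no $Q_l$ at all, the vector in question is zero. Otherwise let $j\ge2N$ be the least
index such that $Q_j$ contains one of them. Write that point as $T^{i_0}y=T^ku$, with
$i_0\in I$, $k\in I_j$ and $u\in U_j$.

For every $i\in I$ we have $|k+i-i_0|\le N_j+j$, and so $T^iy=T^{k+i-i_0}u\in H_j$. This point
is not in $Q_l$ for $l>j$, by (c), nor for $l<j$, by the choice of $j$. Hence (b) gives
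\[f(T^iy)=\begin{cases}\beta_j(u)\,w_j(k+i-i_0)&\text{if }k+i-i_0\in I_j,\\
0&\text{otherwise.}\end{cases}\]
The factor $\beta_j(u)$ does not depend on $i$, and $0\in A$. This proves (2).
\end{proof}

Define $\varphi:X_0\to X\times[0,1]^{\Z}$ by $\varphi(x)=(x,(f(T^ix))_{i\in\Z})$, and let $Z$
be the closure of $\varphi(X_0)$. Let $\sigma$ be the shift. Since
$\varphi\circ T=(T\times\sigma)\circ\varphi$, the map $T\times\sigma$ restricts to a
homeomorphism $S$ of $Z$. The first projection $\pi:(Z,S)\to(X,T)$ is a factor map.

By Lemma \ref{lem:f} and compactness, the fibre over a point $x\in X$ satisfies
\begin{gather}
\omega_i=f(T^ix)\quad\text{whenever }(x,\omega)\in Z\text{ and }i\notin I(x),
\label{eq:fibre1}\\
A^I\subset\{\omega|_I:(x,\omega)\in Z\}\subset\Cone(A^I),\label{eq:fibre2}
\end{gather}
the latter for all non-empty finite $I\subset I(x)$. In particular, the fibres over $X_0$ are
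singletons. The map $\varphi$ is continuous and $\Per(T)$ is dense in $X_0$, so
$\pi^{-1}(\Per(T))$ is dense in $Z$. Thus Lemma \ref{lem:lift} applies to $\pi$, both for the
maps $S,T$ and for their inverses.

\subsection{Entropy and dimension}
We use on $Z$ the metric
\[\max\Bigl\{d(x,x'),\ \sup_{i\in\Z}2^{-|i|}|\omega_i-\omega_i'|\Bigr\}.\]

\begin{lem}\label{lem:entropy}
If $A$ is finite, then $h(S)=\alpha(F)\log|A|$. If $A$ is infinite, then $h(S)=\infty$.
\end{lem}
\begin{proof}
Apply the ergodic theorem to an invariant measure $\nu$ with $\nu(F)=\alpha(F)$. It gives a
point $x$ with $\lim_n|I(x)\cap[0,n)|/n\ge\alpha(F)$. Let $A'\subset A$ be finite, with
distinct elements more than $\varepsilon$ apart. By \eqref{eq:fibre2}, the fibre over $x$
contains an $(n,\varepsilon)$-separated set with $|A'|^{|I(x)\cap[0,n)|}$ points. Hence
$h(S)\ge\alpha(F)\log|A'|$. This settles the case of infinite $A$, and gives the lower bound
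for finite $A$.

Now let $A$ be finite. Bowen's inequality \cite[Theorem 17]{B71} states that
\[h(S)\le h(T)+\sup_{x\in X}h(S,\pi^{-1}(x)),\]
where $h(S,\pi^{-1}(x))$ is the entropy computed from separated or spanning sets of the
fibre. Here $h(T)=0$. Fix $x\in X$ and $\varepsilon>0$, choose $k\in\N$ with
$2^{-k}\le\varepsilon$, and put $I=I(x)\cap[-k,n+k]$. By \eqref{eq:fibre1}, if two points of
the fibre differ by at most $\varepsilon$ in each coordinate $i\in I$, then they stay
$\varepsilon$-close at all times in $[0,n)$. By \eqref{eq:fibre2}, the fibre is covered by
$\lceil1/\varepsilon\rceil\,|A|^{|I|}$ sets within which this is the case.

Finally, $\limsup_n|I(x)\cap[-k,n+k]|/n\le\alpha(F)$, because $F$ is closed and the limit
points of the empirical measures of $x$ are invariant. Therefore
$h(S,\pi^{-1}(x))\le\alpha(F)\log|A|$.
\end{proof}

\begin{lem}\label{lem:dim}
$\dim Z\le1$.
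\end{lem}
\begin{proof}
See Appendix A.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $h=0$ is Theorem \ref{thm:zero}. If $0<h<\infty$, choose an integer $k\ge2$ with
$h/\log k\le\alpha_0$. Take $A$ with $k$ elements and, by Lemma \ref{lem:F}, a set $F$ with
$\alpha(F)=h/\log k$. If $h=\infty$, take $\alpha(F)=\alpha_0$ and
$A=\{0\}\cup\{1/n:n\in\N\}$. In both cases $h(S)=h$ by Lemma \ref{lem:entropy}.

By Lemma \ref{lem:lift}, $(Z,S)$ is a strongly mixing ToP system whose non-periodic points are
$\F_{wt}$-transitive for $S$ and $S^{-1}$. Its periodic points are dense, and the points over
$C_0$ are fixed. By Theorem \ref{thm:equiv} and Lemma \ref{lem:dim}, $Z$ is a one-dimensional
continuum.

A proper subsystem $Y$ of $Z$ consists of periodic points. Hence $\pi(Y)$ is a proper
subsystem of $X$, on which $T^m$ is the identity for some $m\in\N$. The fibres over $\pi(Y)$
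are singletons, so $S^m$ is the identity on $Y$.
\end{proof}

\begin{rem}
For $h>0$, the entropy of these systems is not approximated by that of proper subsystems,
since all of those have zero entropy. Every ergodic measure is either carried by a periodic
orbit or has full support.
\end{rem}

\section{Applications}
\subsection{Disjointness}
Furstenberg \cite{F67} proved that totally transitive systems with dense periodic points are
disjoint from all minimal systems. For ToP systems, Li's proof by entering time sets
\cite[Lemma 5.1 and Theorem 5.4]{L11} accounts for every orbit of the product.

\begin{thm}\label{thm:product}
Let $(X,T)$ be a totally transitive ToP system, let $(Y,R)$ be a minimal system, and let
$(x,y)\in X\times Y$. If $x$ is periodic, then $(x,y)$ is a minimal point of $T\times R$.
Otherwise $(x,y)$ is a transitive point of $T\times R$.
\end{thm}
\begin{proof}
We use two standard facts (see \cite{F81}). A point is minimal if and only if it returns to
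each of its neighborhoods along a syndetic set. A minimal point of $R$ is also minimal for
$R^k$. So for every neighborhood $V$ of $y$ and every $k\in\N$, the set
$\{n:R^{kn}y\in V\}$ is syndetic. Taking for $k$ the period of $x$ proves the first
assertion.

If $x$ is not periodic and $U\subset X$ is non-empty and open, then $N(x,U)$ is weakly thick
by Theorem \ref{thm:equiv}. Hence $N(x,U)\cap N(y,V)$ is infinite, and the $\omega$-limit set
of $(x,y)$ contains $X\times\{y\}$. This limit set is closed and invariant, $T$ is onto, and
$y$ has a dense orbit. So it equals $X\times Y$.
\end{proof}

\begin{cor}
Every minimal system $(Y,R)$ embeds as a proper subsystem in a transitive system all of whose
points are transitive or minimal. The larger system can be given any entropy in
$[h(R),\infty]$, and it can be taken strongly mixing if $(Y,R)$ is strongly mixing.
\end{cor}
\begin{proof}
Take the product of $(Y,R)$ with a system from Theorem \ref{thm:main}, and embed $Y$ over a
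fixed point. Entropy is additive under products, and a product of strongly mixing systems is
strongly mixing.
\end{proof}

\subsection{Product recurrence}
A point is {\em recurrent} if it returns infinitely often to each of its neighborhoods. A
point $x$ is {\em weakly product recurrent} if $(x,y)$ is recurrent for every minimal point
$y$ of every system. The notion arose from a question of Auslander and Furstenberg
\cite{AF94}. Haddad and Ott \cite{HO08} showed that such a point need not be distal, and Dong,
Shao and Ye \cite{DSY12} related the notion to disjointness. All points of a distal system are
weakly product recurrent, and distal systems have zero entropy. Our examples show that the
same pointwise property is compatible with strong mixing and with any entropy.

\begin{cor}
For every $h\in[0,\infty]$ there is a strongly mixing homeomorphism of a one-dimensional
continuum, with entropy $h$, for which every point is weakly product recurrent.
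\end{cor}
\begin{proof}
Take a system from Theorem \ref{thm:main}, and apply Theorem \ref{thm:product} with $Y$ the
orbit closure of $y$. Minimal points and transitive points are both recurrent.
\end{proof}

\section*{Appendix A}
Here we bound the dimension of the space $Z$ of Section 4. We need three classical facts
about separable metric spaces \cite[Chapter 1]{E78}.
\begin{itemize}
\item[(D1)] A countable union of closed subsets of dimension at most $k$ has dimension at
most $k$.
\item[(D2)] If a compact space maps continuously into a zero-dimensional space, with fibres of
dimension at most $1$, then it has dimension at most $1$.
\item[(D3)] An inverse limit of a sequence of compact spaces of dimension at most $1$ has
dimension at most $1$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:dim}]
Let $Z_N$ be the image of $Z$ under $(x,\omega)\mapsto(x,\omega|_{[-N,N]})$. Since $Z$ is
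compact, it is the inverse limit of the spaces $Z_N$. By (D3) it is enough to show that
$\dim Z_N\le1$.

The compact set $B=\bigcup_{|i|\le N}T^{-i}F$ is zero-dimensional by (D1). By
\eqref{eq:fibre1}, the part of $Z_N$ over $X\setminus B$ is the graph of a continuous function
on this open set. Since $\dim X=1$, that part is a countable union of compact sets of
dimension at most $1$.

The part of $Z_N$ over $B$ is compact. By \eqref{eq:fibre1} and \eqref{eq:fibre2}, its fibre
over $x\in B$ embeds in $\Cone(A^I)$, where $I=I(x)\cap[-N,N]$. This cone is a union of at
most countably many segments, so it has dimension at most $1$ by (D1). By (D2), the part over
$B$ has dimension at most $1$. A last application of (D1) gives $\dim Z_N\le1$.
\end{proof}

\end{document}
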